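\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal subelliptic sharp G\r{a}rding inequality]{The optimal subelliptic sharp G\r{a}rding inequality on compact Lie groups}
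\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal gain in the sharp G\r{a}rding inequality for nonnegative symbols in the global subelliptic H\"ormander classes $S^{m,\cL}_{\rho,\delta}$ of a compact Lie group. If the sub-Laplacian $\cL$ has step $\kappa\ge2$, then a gain of $\theta>0$ subelliptic derivatives holds for all such symbols if and only if
$$\theta\le 2\rho+\kappa+1-\sqrt{(\kappa+1)^2+4\kappa(\rho+\delta)}.$$
This improves both the exponent and the range of $\delta$ in a theorem of Cardona, Federico and Ruzhansky. It also disproves their conjecture that the gain is $\rho-\delta$, for every non-elliptic sub-Laplacian. On $\mathrm{SU}(2)$, with $(\rho,\delta)=(1,0)$, the optimal gain is $5-\sqrt{17}$.
\end{abstract}

\maketitle
\allowdisplaybreaks
\tableofcontents

\section{Introduction}

\subsection{Outline and historical remarks}
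This paper concerns operators on a compact Lie group whose global symbols are nonnegative and lie in the subelliptic classes of Cardona and Ruzhansky \cite{CR}. We find exactly how many derivatives can be gained in a lower bound for such operators.

On $\mathbb R^n$ the subject starts with G\r{a}rding's inequality for elliptic operators \cite{Ga}. H\"ormander \cite{Ho} replaced ellipticity by a sign condition:

\medskip
{\it If $p\in S^m_{1,0}$ is nonnegative, then $\re(p(x,D)u,u)\ge -C\|u\|^2_{H^{(m-1)/2}}$.}
\medskip

\noindent Lax and Nirenberg \cite{LN} extended this to systems. Friedrichs' symmetrization \cite{Fr} gives a proof which, in the classes $S^m_{\rho,\delta}$, gains $\rho-\delta$ derivatives (see \cite{Ku}). For scalar symbols Fefferman and Phong \cite{FP} doubled the gain, and Brummelhuis \cite{Br} showed that their inequality fails for systems.

On a compact Lie group $G$, the sign condition is imposed on the matrix-valued symbol $a(x,\xi)$ of \cite{RTbook}. Ruzhansky and Turunen \cite{RT} proved the sharp G\r{a}rding inequality for the $(1,0)$-classes attached to the Laplacian, and Kowacs and Ruzhansky \cite{KR} treated vector-valued $(\rho,\delta)$-classes. On graded groups, Fischer and Ruzhansky \cite{FR} announced a version under a commutation hypothesis. Benedetto, Fermanian Kammerer and Fischer \cite{BFF} used a Wick quantization to obtain inequalities for elliptic symbols on compact and graded groups, and a semiclassical inequality for smoothing symbols.

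Now let $\cL=-(X_1^2+\dots+X_k^2)$ be the sub-Laplacian of a H\"ormander system of left-invariant vector fields on $G$. Its {\it step} $\kappa$ is the least integer such that the commutators of length at most $\kappa$ span the Lie algebra. Put $\|u\|_s=\|(1+\cL)^{s/2}u\|_{L^2(G)}$. We say that an operator $A$ of order $m$ satisfies the sharp G\r{a}rding inequality {\it with gain $\theta$} if, for some $C>0$,
\begin{equation}\label{SG}
\re(Au,u)\ge -C\|u\|_{(m-\theta)/2}^2,\qquad u\in C^\infty(G).
\end{equation}
The work closest to ours is that of Cardona, Federico and Ruzhansky \cite{CFR}. They proved \eqref{SG} for nonnegative symbols in $S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ with gain
\begin{equation}\label{old}
\theta_0=\frac{\rho-(2\kappa-1)\delta}{\kappa},\qquad\text{provided that }\ \delta<\frac{\rho}{2\kappa-1}.
\end{equation}
For $\kappa=1$ this is the Euclidean value $\rho-\delta$. In \cite[Section 4]{CFR} they conjectured that the gain $\rho-\delta$ holds for every $\kappa$ and all $0\le\delta<\rho\le1$. We know of no earlier improvement of \eqref{old} for $\kappa\ge2$.

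\subsection{The optimal subelliptic sharp G\r{a}rding inequality}
Our main result shows that the true exponent is neither $\theta_0$ nor $\rho-\delta$.

\begin{theorem}[Optimal subelliptic sharp G\r{a}rding inequality]\label{Main}
Let $G$ be a compact Lie group and let $\cL$ be a sub-Laplacian of step $\kappa\ge2$. Let $0\le\delta<\rho\le1$ and $m\in\mathbb R$, and put
\begin{equation}\label{star}
\theta_*=2\rho+\kappa+1-\sqrt{(\kappa+1)^2+4\kappa(\rho+\delta)}.
\end{equation}
\begin{enumerate}
\item[(i)] Suppose that $\delta<\rho(1+\rho)/\kappa$, which is equivalent to $\theta_*>0$. If $a\in S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ and $a(x,\xi)\ge0$ for all $(x,[\xi])$, then $\Op(a)$ satisfies \eqref{SG} with gain $\theta_*$.
\item[(ii)] For every $\theta>\max\{\theta_*,0\}$ there is a nonnegative symbol $a\in S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ such that $\Op(a)$ does not satisfy \eqref{SG} with gain $\theta$.
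\end{enumerate}
\end{theorem}

For $\theta<2\rho$, the inequality $\theta\le\theta_*$ is equivalent to
\begin{equation}\label{cond}
\kappa\Big(\delta+\frac\theta2\Big)\le\Big(\rho-\frac\theta2\Big)\Big(1+\rho-\frac\theta2\Big).
\end{equation}
At $\theta=\rho-\delta$ this reads $\kappa\le1+(\rho+\delta)/2$, which is false for $\kappa\ge2$. Hence $\theta_*<\rho-\delta$, and we obtain the following.

\begin{corollary}
The conjecture of \cite{CFR} is false for every sub-Laplacian of step $\kappa\ge2$ on every compact Lie group, for all $0\le\delta<\rho\le1$ and all $m\in\mathbb R$. If $\delta\ge\rho(1+\rho)/\kappa$, then no positive gain holds for all nonnegative symbols of the class.
\end{corollary}

\begin{remark}
Part (i) is strictly stronger than \eqref{old}. Indeed, at $\theta=\theta_0>0$ the left-hand side of \eqref{cond} equals $(\rho+\delta)/2\le\rho-\theta_0/2$, so \eqref{cond} is strict and $\theta_*>\theta_0$. When $\delta=0$, the ratio $\theta_*/\theta_0$ tends to $2(1+\rho)$ as $\kappa\to\infty$.
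\end{remark}

\begin{remark}
Take $G=\mathrm{SU}(2)$ and $\cL=-X_1^2-X_2^2$, so that $\kappa=2$. For $(\rho,\delta)=(1,0)$ the gain in \cite{CFR} is $1/2$, the conjectured gain is $1$, and the optimal gain is $5-\sqrt{17}=0.876\ldots$. For $\rho=1$, Theorem \ref{Main} gives a positive gain for all $\delta<1$, whereas \eqref{old} requires $\delta<1/3$.
\end{remark}

The lower bound combines two known devices. One is Friedrichs' symmetrization, in the group form used in \cite{RT,CFR,BFF}. The other is the IMS localization formula (see \cite{Si}). The new point is to let the width of the symmetrizing window depend on the spectrum of $\cL$, and to vary it only in the part of the spectrum where this is affordable. The counterexample is in the spirit of \cite{Br}, in that it exploits the matrix nature of the symbol, but the construction is different. We do not use the composition, adjoint or Sobolev continuity theorems of the subelliptic calculus.

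The paper is organized as follows.
\begin{itemize}
\item Section \ref{S2} recalls the symbol classes and proves the basic estimates.
\item Section \ref{S3} proves the lower bound, Theorem \ref{Main}(i).
\item Section \ref{S4} proves its optimality, Theorem \ref{Main}(ii).
\item Section \ref{S5} comments on the scope of the result.
\end{itemize}

\section{Sub-Laplacians and pseudo-differential operators on compact Lie groups}\label{S2}

\subsection{The positive sub-Laplacian and its Sobolev spaces}
Fix a bi-invariant metric on $G$ and an orthonormal basis $Y_1,\dots,Y_n$ of the Lie algebra $\fg$. Let $|x|$ be the distance from $x$ to the identity $e$, truncated at $1$. Put
$$\cL_G=-\sum_jY_j^2,\qquad \Lambda=(1+\cL_G)^{1/2},\qquad \cM=(1+\cL)^{1/2}.$$
The operator $\Lambda$ commutes with all left-invariant operators. It acts on the coefficients of $[\xi]\in\widehat G$ as a scalar $\jp\xi$.

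We write $\fg_j$ for the span of the commutators of the $X_i$ of length at most $j$. We write $X_I=X_{i_1}\cdots X_{i_j}$ for a product of length $|I|=j$, and $\partial^\beta=Y_1^{\beta_1}\cdots Y_n^{\beta_n}$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the operator norm on $L^2$, and $H^s$ is the space with norm $\|\cdot\|_s$. Spectral projections are denoted by $\one(\cdot)$. We say that the $H$-spectrum of $u$ lies in $J$ if $\one(H\in J)u=u$.

We use two classical theorems.
\begin{enumerate}
\item[(R)] For every integer $j\ge0$, $\|u\|_j\simeq\sum_{|I|\le j}\|X_Iu\|$ (see \cite{RS,BER}).
\item[(W)] The convolution kernels of $\cos(t\sqrt{\cL})$ and $\cos(t\sqrt{\cL_G})$ are supported in $\{|x|\le C|t|\}$ (see \cite{Me}).
\end{enumerate}
From (R), duality and interpolation we get, for $s\in\mathbb R$ and $Y\in\fg$,
\begin{equation}\label{sob}
\cM\lesssim\Lambda\lesssim\cM^\kappa,\qquad \|X_iu\|_s\lesssim\|u\|_{s+1},\qquad \|Yu\|_s\lesssim\|\Lambda u\|_s.
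\end{equation}
For the last estimate, note that $X_IY$ is a sum of terms $Y'X_{I'}$ with $Y'\in\fg$ and $|I'|\le|I|$. The triangle inequality in a tensor product of two representations gives the following fact.
\begin{enumerate}
\item[(T)] Multiplication by a coefficient of $[\pi]\in\widehat G$ moves the $\Lambda$-spectrum by at most $\jp\pi$.
\end{enumerate}

The exponent $\kappa$ in \eqref{sob} is well known to be sharp. We need this in the following form.

\begin{lemma}\label{ground}
There is a sequence $[\xi]\in\widehat G$, with $\jp\xi\to\infty$, along which the least eigenvalue of the symbol $\widehat\cM(\xi)$ is $O(\jp\xi^{1/\kappa})$.
\end{lemma}

\begin{proof}
Use exponential coordinates for a basis adapted to the filtration $(\fg_j)$, with weights $w_1\le\dots\le w_n=\kappa$. By the Baker--Campbell--Hausdorff formula, the coefficient of $\partial/\partial x_j$ in $X_i$ contains only monomials of weight at least $w_j-1$. Let $0\ne f\in C_0^\infty(\mathbb R^n)$ and $f_t(x)=f(t^{w_1}x_1,\dots,t^{w_n}x_n)$. As $t\to\infty$ we get $\|f_t\|_\kappa\lesssim t^\kappa\|f_t\|\lesssim\|\Lambda f_t\|$. If the lemma were false, we would have $\|\Lambda u\|\le c\|u\|_\kappa+C_c\|u\|$ for every $c>0$, a contradiction.
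\end{proof}

\begin{lemma}\label{mult}
Let $s\in\mathbb R$, $\sigma>1$ and $c>0$. There is an integer $L$ with the following property. If $0<r\le1$, if $\phi$ is a smooth function on $G$ with values in a Hilbert space, and if the $\cM$-spectrum of $u$ lies in $[cr^{-\sigma},\infty)$, then
$$\|\phi u\|_s\lesssim\max_{|I|\le L}r^{|I|}\|X_I\phi\|_{L^\infty}\ \|u\|_s.$$
In particular, taking $r=c=1$, smooth functions are multipliers of $H^s$.
\end{lemma}

\begin{proof}
Let $\cM_r=(r^{-2}+\cL)^{1/2}$. By (R), $\|\cM_r^ju\|\simeq\sum_{|I|\le j}r^{|I|-j}\|X_Iu\|$ uniformly in $r$. By Leibniz' rule, multiplication by $\phi$ and its adjoint are bounded for these norms, with a constant of the stated form. By duality and interpolation, the same holds for $\|\cM_r^t\cdot\|$ with any real $t$. For every $N\ge0$ we have $\cM^s\lesssim\cM_r^s+(r\cM_r)^{-N}$. On the spectrum of $u$ we have $\cM_r\simeq\cM$ and $r\cM\gtrsim\cM^{1-1/\sigma}$, so the reverse inequality holds there when $N$ is large.
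\end{proof}

\subsection{Subelliptic H\"ormander classes}
A symbol $b(x,\xi)$ defines the operator
$$\Op(b)u(x)=\sum_{[\xi]\in\widehat G}d_\xi\Tr\big(\xi(x)b(x,\xi)\widehat u(\xi)\big).$$
We identify $b$ with the family of left-invariant operators $B_z=\Op(b(z,\cdot))$, $z\in G$. Then $\Op(b)u(x)=(B_xu)(x)$, and $b\ge0$ means that $B_z\ge0$ for all $z$.

If $Tu=u*k$ and $q\in C^\infty(G)$, we let $\Delta_qT$ be the convolution with $qk$. Fix a strongly admissible family $(q_j)$. This is a finite family of smooth functions whose only common zero is $e$, and whose differentials at $e$ have rank $n$. Put $\Delta^\alpha=\Delta_{q^\alpha}$.

\begin{definition}[\cite{CR,CFR}]\label{class}
A symbol $b$ belongs to $S^m=S^{m,\cL}_{\rho,\delta}(G\times\widehat G)$ if, for all $\alpha$ and $\beta$, with $m'=m-\rho|\alpha|+\delta|\beta|$,
$$\sup_z\|\cM^{-m'}\partial_z^\beta\Delta^\alpha B_z\|+\sup_z\|(\partial_z^\beta\Delta^\alpha B_z)\cM^{-m'}\|<\infty.$$
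\end{definition}

By the three lines theorem, $b\in S^m$ satisfies
\begin{equation}\label{frozen}
\|B_zu\|\lesssim\|u\|_m,\qquad |(B_zu,v)|\lesssim\|u\|_{m/2}\|v\|_{m/2}.
\end{equation}
For the coefficients of a unitary representation $\pi$ we have
\begin{equation}\label{coef}
\Delta_{\pi_{ij}}T=\sum_l\pi_{lj}\,T\,\overline{\pi_{li}},
\end{equation}
where the functions on the right act by multiplication.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] If $q\in C^\infty(G)$ and $t\in\mathbb R$, then $\|\cM^t\Delta_qT\|\lesssim\|\cM^tT\|$ and $\|(\Delta_qT)\cM^t\|\lesssim\|T\cM^t\|$.
\item[(b)] If $q$ vanishes to order $N$ at $e$, then $q=\sum_{|\alpha|=N}\phi_\alpha q^\alpha$ with $\|\phi_\alpha\|_{C^j}\lesssim\|q\|_{C^{j+N}}$. Consequently $\Delta_q$ maps $S^m$ to $S^{m-\rho N}$.
\item[(c)] For any symbol, $\|\Op(b)u\|\lesssim\sum_{|\beta|\le n}\sup_z\|\partial_z^\beta B_zu\|$. If $b\in S^m$, then $\Op(b)$ maps $H^{m+n}$ to $L^2$, and it maps $L^2$ to $H^s$ for all integers $0\le s\le-m-n$.
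\end{enumerate}
\end{lemma}

\begin{proof}
For (a), expand $q$ in its Peter--Weyl series and use \eqref{coef} and Lemma \ref{mult} with $r=1$. Part (b) follows from Taylor's formula and (a), because the $q_j$ generate the ideal of smooth functions vanishing at $e$.

The first estimate in (c) is the Sobolev embedding in $z$, applied to $(B_zu)(x)$ and integrated in $x$. It gives the bound from $H^{m+n}$ to $L^2$. Finally, $X_I\Op(b)$ is a sum of quantizations of the families $X_{I'}\circ(X_{I''}B)_z$ with $|I'|+|I''|=|I|$, where $X_{I''}$ differentiates in $z$. If $|I|\le-m-n$, these families and their $z$-derivatives of order at most $n$ are bounded on $L^2$.
\end{proof}

By (a) and (b), the class does not depend on the choice of $(q_j)$. A convenient choice is $q_{ij}=\pi_{ij}-\delta_{ij}$, with $\pi$ a faithful unitary representation. For this choice,
\begin{equation}\label{leib}
\Delta_{q_{ij}}(TT')=(\Delta_{q_{ij}}T)T'+T\Delta_{q_{ij}}T'+\sum_l(\Delta_{q_{lj}}T)(\Delta_{q_{il}}T').
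\end{equation}
{\it We use this choice from now on.}

\subsection{Functions of left-invariant operators}
Consider families of left-invariant operators depending on parameters. For $c>0$ and $0<r\lesssim1$, we write $T\in c\,\cR(r)$ if $\|\Delta^\alpha T\|\le C_\alpha c\,r^{|\alpha|}$ for all $\alpha$, uniformly in the parameters. By \eqref{leib}, $\cR(r)$ is closed under products. It is also closed under adjoints, and it increases with $r$.

We normalize the Fourier transform on $\mathbb R$ by $F(p)=\int\widehat F(t)e^{itp}dt$. The next lemma is an instance of the wave equation method of \cite{CGT}.

\begin{lemma}\label{range}
Let $S\ge1$, and suppose that $\int|t|^N|\widehat F(t)|\,dt\le C_NcS^{-N}$ for all $N$. This holds if $F^{(j)}=O(S^{-j})$ for all $j$ and the support of $F$ has measure $O(cS)$. Then $F(-iY-y)\in c\,\cR(1/S)$ for fixed $Y\in\fg$, uniformly in $y\in\mathbb R$. If $F$ is even, then $F(\sqrt\cL)$ and $F(\sqrt{\cL_G})$ also belong to $c\,\cR(1/S)$.
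\end{lemma}

\begin{proof}
By Fourier inversion and (W), it suffices to prove that $\|\Delta^\alpha T\|\lesssim r^{|\alpha|}\|T\|$ when the kernel of $T$ is supported in $\{|x|\le r\}$. By Lemma \ref{basic}(a) we may assume that $r$ is small. We may replace $q^\alpha$ by a function $q$ supported in $\{|x|\le3r\}$ with $\partial^\beta q=O(r^{|\alpha|-|\beta|})$. By \eqref{coef}, $\|\Delta_qT\|\le\|T\|\sum_\pi d_\pi\Tr|\widehat q(\pi)|$. By the Cauchy--Schwarz inequality and Weyl's law, this sum is at most
$$\Big(\sum_\pi d_\pi^2(1+r\jp\pi)^{-4n}\Big)^{1/2}\|(1+r\Lambda)^{2n}q\|\lesssim r^{-n/2}r^{|\alpha|+n/2}.\qedhere$$
\end{proof}

We also record two standard commutator estimates, with $\ad_HT=[H,T]$.

\begin{lemma}\label{comm}
Let $H$ be self-adjoint and $d>0$.
\begin{enumerate}
\item[(a)] If $E=\one(|H-t_0|\le d_1)$ and $E'=\one(|H-t_0|\ge d_1+d)$, then $\|ETE'\|\le d^{-N}\|E(\ad_H^NT)E'\|$. The same holds with $E$ and $E'$ exchanged.
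\item[(b)] $\|[F(H),[F(H),T]]\|\le\big(\int|t\widehat F(t)|\,dt\big)^2\|\ad_H^2T\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $t_0=0$ and $T'=ETE'$. Then $T'=(HT'-\ad_HT')H^{-1}$, so $d\|T'\|\le\|\ad_HT'\|$, and we iterate. For (b), apply twice the bound $\|[e^{itH},T]\|\le|t|\,\|\ad_HT\|$.
\end{proof}

\section{Proof of the main Theorem \ref{Main}: the lower bound}\label{S3}

{\bf Notation.} We fix $0<\theta\le\rho-\delta$ satisfying \eqref{cond}, and put $\rho'=\rho-\theta/2$ and $\delta'=\delta+\theta/2$. Thus
\begin{equation}\label{prime}
0<\delta'\le\rho'<1,\qquad \kappa\delta'\le\rho'(1+\rho').
\end{equation}
All constants are uniform for symbols in bounded subsets of their classes. We fix a small $r_0>0$ and a large $C_0$. For $0<r\le r_0$ we put
$$\cJ(r)=\{\nu\ge1:\ r\nu^{\delta'}\le C_0,\ r^{-1}\nu^{-\rho'}\le C_0\}.$$
For $\nu\in\cJ(r)$ we have
\begin{equation}\label{J}
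r\nu^\delta\lesssim\nu^{-\theta/2},\qquad r^{-1}\nu^{-\rho}\lesssim\nu^{-\theta/2},\qquad r^{-1/\rho'}\lesssim\nu\lesssim r^{-1/\delta'}.
\end{equation}

\begin{remark}
A window of radius $r$ yields the gain $\theta$ for functions with $\cM$-spectrum in $\cJ(r)$. On the region $\Lambda\simeq\ell$, the spectrum of $\cM$ may extend from $\ell^{1/\kappa}$ to $\ell$, so one window is not enough. We shall see that cutting the spectrum at $\cM\simeq\nu$ is affordable when $\nu\gtrsim\ell^{1/(1+\rho')}$. The last inequality in \eqref{prime} says that a single window covers everything below this threshold.
\end{remark}

\subsection{Symmetrization with one window}
A {\it window} is a smooth function $\phi$ supported in $\{|x|\le r\}$ with $\partial^\beta\phi=O(r^{-n/2-|\beta|})$ for all $\beta$. Put $\phi_z(x)=\phi(z^{-1}x)$ and
$$I(b;\phi,\psi)=\int_G\big(B_z(\phi_zu),\psi_zv\big)\,dz.$$
In this subsection the $\cM$-spectrum of $u$ lies in $\cJ(r)$. Lemma \ref{mult}, applied to the $L^2(G,dz)$-valued function $x\mapsto\phi_z(x)$, gives
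\begin{equation}\label{win}
\int_G\|\phi_zu\|_s^2\,dz\lesssim\|u\|_s^2,\qquad s\in\mathbb R.
\end{equation}
By \eqref{frozen} it follows that, for $b\in S^m$,
\begin{equation}\label{Ibound}
|I(b;\phi,\psi)|\lesssim\|u\|_m\|v\|,\qquad\text{and}\qquad |I(b;\phi,\psi)|\lesssim\|u\|_{m/2}^2\ \text{ if }v=u.
\end{equation}

We write Taylor's formula as $\phi(gt)\sim\sum_\alpha p_\alpha(t)D_\alpha\phi(g)$. Here $p_0=1$, the $p_\alpha$ are smooth real functions equal to $(\log t)^\alpha$ near $e$, and $D_\alpha$ is a left-invariant operator of order $|\alpha|$. We have $D_0=1$, and the $D_\alpha$ with $|\alpha|=1$ are the $Y_j$. Put
$$b_{\alpha\beta}=D_\beta\Delta_{p_\alpha}b\in S^{m-\rho|\alpha|+\delta|\beta|},\qquad \phi_\alpha=r^{|\alpha|}D_\alpha\phi,\qquad \psi_\beta=r^{-|\beta|}p_\beta\psi.$$
If $\phi$ and $\psi$ are windows, then so are $\phi_\alpha$ and $\psi_\beta$.

\begin{lemma}\label{expand}
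Let $b\in S^m$ and $M>0$, and let $\phi,\psi$ be windows. If $N$ is large, then
$$(\phi,\psi)\,(\Op(b)u,v)=\sum_{|\alpha|,|\beta|<N}r^{|\beta|-|\alpha|}I(b_{\alpha\beta};\phi_\alpha,\psi_\beta)+O(r^M\|u\|\|v\|).$$
\end{lemma}

\begin{proof}
Let
$$q(t)=(\phi,\psi)-\sum_{|\alpha|<N}p_\alpha(t)\int_G D_\alpha\phi(gt^{-1})\overline{\psi(g)}\,dg.$$
By Taylor's formula, $q$ vanishes to order $N$ at $e$. The integrals vanish for $|t|>2r$, so $\partial^\beta q=O(r^{-|\beta|})$. Comparing Schwartz kernels, with $t=y^{-1}x$ and $g=z^{-1}x$, we obtain
\begin{multline*}
(\phi,\psi)(\Op(b)u,v)=\sum_{|\alpha|<N}r^{-|\alpha|}\int_G\big(\Op(\Delta_{p_\alpha}b)((\phi_\alpha)_zu),\psi_zv\big)dz\\+(\Op(\Delta_qb)u,v).
\end{multline*}

Write $q=\sum_{|\alpha|=N}\varphi_\alpha q^\alpha$ as in Lemma \ref{basic}(b). The Peter--Weyl coefficients of $\varphi_\alpha$ are $O(r^{-N}d_\pi(1+r\jp\pi)^{-L})$ for every $L$. By Lemma \ref{mult}, for each $s$ there is $L'$ such that $\|\overline{\pi_{li}}u\|_s\lesssim(1+r\jp\pi)^{L'}\|u\|_s$. Hence \eqref{coef} and Lemma \ref{basic}(c) give
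\begin{equation}\label{rem1}
\|\Op(\Delta_qb)u\|\lesssim r^{-N-C}\|u\|_{m+n-\rho N},
\end{equation}
where $C$ depends only on $G$.

In the other terms, fix $z$ and expand $x\mapsto\Delta_{p_\alpha}B_x$ about $x=z$ to order $N\ge n$. The Taylor polynomial yields the terms in the statement. Multiply the remainder by a cutoff at scale $r$ equal to $1$ on the support of $\psi_z$. Its $x$-derivatives of order at most $n$ then have norm $O(r^{N-n})$ from $H^{m-\rho|\alpha|+\delta(N+n)}$ to $L^2$. By Lemma \ref{basic}(c) and \eqref{win}, the remainder contributes
\begin{equation}\label{rem2}
O\big(r^{N-n-|\alpha|}\|u\|_{m+n-\rho|\alpha|+\delta N}\|v\|\big).
\end{equation}
By \eqref{J}, the errors \eqref{rem1} and \eqref{rem2} contribute $O(r^{N\theta/2-C'}\|u\|\|v\|)$, with $C'$ independent of $N$.
\end{proof}

\begin{proposition}\label{onewin}
Let $b\in S^m$, and let the $\cM$-spectrum of $u$ lie in $\cJ(r)$. Then $\|\Op(b)u\|\lesssim\|u\|_m$. If $b\ge0$, then $\re(\Op(b)u,u)\ge-C\|u\|_{(m-\theta)/2}^2$. The constants do not depend on $r$.
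\end{proposition}

\begin{proof}
Apply Lemma \ref{expand} with $\phi=\psi=w$, where $w$ is a real window with $w(x^{-1})=w(x)$ and $\|w\|=1$. By \eqref{J}, all Sobolev norms of $u$ agree up to powers of $r$. So the remainder is harmless when $M$ is large. The first assertion now follows from \eqref{Ibound} and \eqref{J}.

For the second assertion take $v=u$. The term $I(b;w,w)$ is nonnegative. By \eqref{Ibound} and \eqref{J}, the terms with $|\alpha|+|\beta|\ge2$ are $O(\|u\|^2_{(m-\theta)/2})$.

Suppose that $|\alpha|+|\beta|=1$. Then $(\phi_\alpha,\psi_\beta)$ is a multiple of $\int wY_jw$ or of $\int p_\beta w^2$, and so it vanishes. Apply Lemma \ref{expand} to $b_{\alpha\beta}$, $\phi_\alpha$ and $\psi_\beta$. The left-hand side is zero. Hence $r^{|\beta|-|\alpha|}I(b_{\alpha\beta};\phi_\alpha,\psi_\beta)$ equals a remainder plus a sum of terms in which $b$ carries at least two derivatives or differences. These terms are again $O(\|u\|^2_{(m-\theta)/2})$.
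\end{proof}

Since $\delta'\le\rho'$, we have $[\nu,4\nu]\subset\cJ(r_0\nu^{-\delta'})$ for all $\nu\ge1$. Applying Proposition \ref{onewin} to the dyadic pieces of an arbitrary $f$ and summing, we find
\begin{equation}\label{noloss}
\|\Op(b)f\|\lesssim\nu^{-1}\|f\|_{m+1}+\nu\|f\|_{m-1},\qquad b\in S^m,\ \nu\ge1.
\end{equation}

\subsection{Cutting the spectrum of the sub-Laplacian}
Let $\ell\ge1$ and $\lambda=\ell^{1/(1+\rho')}$. For $\nu=1,2,4,\dots$ put
$$E_\nu=\one(\nu\le\cM<2\nu)\,\one(\ell/8\le\Lambda\le8\ell).$$

\begin{lemma}\label{adL}
Let $A=\Op(a)$ with $a\in S^m$. If $\nu\ge\lambda/4$ and $\nu'\le2\nu$, then for all $N$
\begin{align*}
\|E_{\nu'}(\ad_\cL^NA)E_\nu\|&\lesssim\nu^{m+N(2-\theta/2)},\\
\|E_\nu(\ad_\cL^NA)E_{\nu'}\|&\lesssim\nu^{m+n+1+N(2-\theta/2)}.
\end{align*}
\end{lemma}

\begin{proof}
Write $\Ad(t)X_i-X_i=\sum_jc_{ij}(t)Y_j$, so that $c_{ij}(e)=0$. If $k_x$ is the kernel of $B_x$, then $\Op(b)u(x)=\int k_x(t)u(xt^{-1})\,dt$. Differentiating gives
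\begin{equation}\label{XA}
[X_i,\Op(b)]=\Op(X_ib)+\sum_j\Op(\Delta_{c_{ij}}b)Y_j.
\end{equation}
Consider terms $U_1\Op(b)U_2$, where $b\in S^{m'}$ and $U_1,U_2$ are words with, in total, $d$ letters $X_i$ and $d'$ letters $Y_j$. Assign to such a term the weight $\nu^{m'+d}\ell^{d'}$.

The operation $\ad_{X_i}$ produces terms of the same form. By \eqref{XA} and Lemma \ref{basic}(b), it multiplies the weight by $\nu^\delta$ or $\ell\nu^{-\rho}$ when it falls on $\Op(b)$. It multiplies the weight by $\ell/\nu$ or $1$ when it falls on a letter. Since $\ell\lesssim\nu^{1+\rho'}$, all four factors are $O(\nu^{1-\theta/2})$. Moreover,
$$\ad_\cL T=-\sum_i\big(X_i[X_i,T]+[X_i,T]X_i\big).$$
Therefore $\ad_\cL^NA$ is a finite sum of terms of weight $O(\nu^{m+N(2-\theta/2)})$.

By \eqref{sob}, a word $U$ with $d$ letters $X_i$ and $d'$ letters $Y_j$ satisfies
$$\|\cM^sUE_\nu\|\lesssim\nu^{s+d}\ell^{d'}\quad(s\in\mathbb R),\qquad \|\cM^sUE_{\nu'}\|\lesssim\nu^{s+d}\ell^{d'}\quad(s\ge0).$$
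Together with \eqref{noloss}, this bounds $\|E_{\nu'}U_1\Op(b)U_2E_\nu\|$ by the weight, and the first estimate follows.

For the second estimate we use Lemma \ref{basic}(c). If $m'\ge-n-1$, then $\Op(b)$ maps $H^{m'+n+1}$ to $L^2$. Otherwise it maps $L^2$ to $H^s$ with $s=\lfloor-m'-n\rfloor$. In both cases $\|E_\nu U_1\Op(b)U_2E_{\nu'}\|$ is at most a constant times $\nu^{n+1}$ times the weight.
\end{proof}

\begin{proposition}\label{shell}
Let $a\in S^m$ be nonnegative. Then $A=\Op(a)$ satisfies \eqref{SG} for all $u$ with $\Lambda$-spectrum in $[\ell/8,8\ell]$, with a constant independent of $\ell$.
\end{proposition}

\begin{proof}
Take a smooth partition $\sum_{j\ge0}\psi_j^2=1$ of $[0,\infty)$ of the following form. The function $\psi_0$ equals $1$ on $[0,\lambda]$ and is supported in $[0,2\lambda]$. For $j\ge1$, $\psi_j$ is supported in $[2^{j-1}\lambda,2^{j+1}\lambda]$. Each $\psi_j$ is a dilate of one of two fixed real functions. We write $\psi_j$ also for $\psi_j(\cM)$. The IMS formula reads
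$$A=\sum_j\psi_jA\psi_j+D,\qquad D=\frac12\sum_j[\psi_j,[\psi_j,A]].$$

For $j\ge1$, the $\cM$-spectrum of $\psi_ju$ lies in some $\cJ(r)$. The $\cM$-spectrum of $\psi_0u$ lies in $[c\ell^{1/\kappa},2\lambda]$ by \eqref{sob}. By \eqref{prime} we have $\lambda^{\delta'}\le\ell^{\rho'/\kappa}$, so this spectrum lies in $\cJ(r_0\lambda^{-\delta'})$. Proposition \ref{onewin} now gives
$$\sum_j\re(A\psi_ju,\psi_ju)\ge-C\|u\|_{(m-\theta)/2}^2.$$

It remains to estimate the blocks $E_{\nu'}DE_\nu$. Each involves a bounded number of indices $j$, and it vanishes if $\max\{\nu,\nu'\}\le\lambda/2$. So let $\max\{\nu,\nu'\}>\lambda/2$.

If $\nu$ and $\nu'$ differ by a factor of at least $4$, Lemmas \ref{comm}(a) and \ref{adL} show that $\|E_{\nu'}AE_\nu\|=O(\lambda^{-N})$ for every $N$. There are $O(\log^2(2\ell))$ such blocks, so they contribute $O(\ell^{-N}\|u\|^2)$ for every $N$.

Otherwise $\nu\simeq\nu'$. On these blocks $\psi_j=F(\cL/\nu^2)$, with $F$ in a bounded subset of $C_0^\infty(\mathbb R)$. Lemmas \ref{comm}(b) and \ref{adL} give
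$$\|E_{\nu'}DE_\nu\|\lesssim\nu^{-4}\|E_{\nu'}(\ad_\cL^2A)E_\nu\|\lesssim\nu^{m-\theta}.$$
Summing over the blocks, we obtain $|(Du,u)|\lesssim\|u\|_{(m-\theta)/2}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
We take $\theta=\theta_*$. Let $1=\sum_\ell\chi_\ell$ be a smooth dyadic partition of $[1,\infty)$, with $\chi_\ell\ge0$ supported in $[\ell/2,2\ell]$. The symbols $a_\ell=\chi_\ell(\jp\xi)a$ are nonnegative.

They also form a bounded subset of $S^m$. Indeed, by Lemma \ref{range} and (T), $\Delta^\alpha\chi_\ell(\Lambda)$ has norm $O(\ell^{-|\alpha|})$, and its symbol is supported in $\jp\xi\lesssim\ell$, where $\widehat\cM\lesssim\ell$. Now apply \eqref{leib} to $A_z\chi_\ell(\Lambda)$ for the left seminorms, and to the same operator written as $\chi_\ell(\Lambda)A_z$ for the right seminorms.

Let $u_\ell=\one(\ell/8\le\Lambda\le8\ell)u$. Then
$$(Au,u)=\sum_\ell(\Op(a_\ell)u_\ell,u_\ell)+\sum_\ell(\Op(a_\ell)u_\ell,u-u_\ell).$$
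By Proposition \ref{shell}, the real part of the first sum is at least $-C\|u\|_{(m-\theta)/2}^2$.

For the second sum, expand $a_\ell$ in its Peter--Weyl series in $x$. The coefficients belonging to $\pi$ have norm $O(d_\pi\ell^{|m|}(\ell^\delta/\jp\pi)^N)$ for every $N$. By (T), only $\jp\pi\gtrsim\ell$ contributes, and the corresponding term has $\Lambda$-spectrum in $[1,C\jp\pi]$. Since $\delta<1$, the $\ell$-th summand is $O(\ell^{-M}\|\Lambda^{-M}u\|^2)$ for every $M$. This proves \eqref{SG}.
\end{proof}

\section{Proof of the main Theorem \ref{Main}: optimality}\label{S4}

{\bf Notation.} Let $\theta>\max\{\theta_*,0\}$, and fix $\vartheta$ with
$$\max\{\theta_*,0\}<\vartheta<\min\{\theta,\rho-\delta\}.$$
In this section $\rho'=\rho-\vartheta/2$ and $\delta'=\delta+\vartheta/2$. Thus $0<\delta'<\rho'<1$ and $\kappa\delta'>\rho'(1+\rho')$. For a large parameter $\ell$, define $\mu$, $K$ and $\lambda$ by
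$$\mu=\ell^{1/\kappa},\qquad K=\mu^{\rho'}=\lambda^{\delta'}.$$
The assumption $\vartheta>\theta_*$ enters only through the inequality
\begin{equation}\label{key}
\lambda^{1+\rho'}\le\ell.
\end{equation}
Each of $K$, $\mu/K$, $\lambda/\mu$, $\mu^{\vartheta/2}$ and $\ell/(K\lambda)$ is a positive power of $\ell$. We put $R=\ell^\varepsilon$, with $\varepsilon>0$ so small that each of them is at least $R^{10}$. Implicit constants may depend on $\varepsilon$, but not on $\ell$.

A quantity is {\it negligible} if it is $O(\ell^{-N})$ for all $N$, and $\approx$ denotes equality up to a negligible term. We fix an even function $\chi\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is nonincreasing on $[0,\infty)$.

We shall construct, for each $\ell$ in a sequence, a nonnegative symbol and a test function violating \eqref{SG} by a power of $\ell$. At the end we add these symbols up.

\begin{remark}
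The following picture motivates the construction, and it is not used in the proof. We shall have operators $P$ and $Q$ behaving like $p$ and $\ell D_p$, a function $V(x)$, and a central operator $\Xi$ behaving like $D_V$. The symbol is modelled on
$$\text{a large multiple of }\ |D_p+\Omega'(p)\Xi|^2,\quad\text{plus}\quad V\eta'(p),$$
where $\eta$ is a bump of width $\lambda$, and $\Omega$ is a step of width $\mu$. When $V$ is frozen, $\Xi$ is a scalar. The first term then forces $|u|$ to be almost constant in $p$, and the two sides of the bump cancel. After quantization, $u$ can follow the curve $V=\Omega(p)$, and both sides of the bump contribute negatively.
\end{remark}

\subsection{The test function}
Take $[\xi]$ as in Lemma \ref{ground}, and a unit eigenvector $\phi$ for the least eigenvalue of $\widehat\cM(\xi)$. We have $\|d\xi(X_i)\phi\|=o(\jp\xi)$ and $\fg=\fg_1+\sum_i[\fg,X_i]$. After passing to a subsequence and renumbering, there is therefore a fixed $Y\in\fg$ with $\|d\xi([Y,X_1])\phi\|\gtrsim\jp\xi$. Consider the self-adjoint operators
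$$P=-iX_1,\qquad Q=-iY-y_0,\qquad Z=i[Q,P]=-i[Y,X_1],$$
where $y_0\in\mathbb R$ is chosen below. After changing the sign of $Y$ if necessary, and passing to a further subsequence, we find $\ell\simeq\jp\xi$ such that the spectral projection of $\widehat Z(\xi)$ onto $[\ell-1,\ell+1]$ maps $\phi$ to a vector of norm $\gtrsim\ell^{-1/2}$. From now on $\ell$ runs through this sequence.

Put
$$\Theta=\frac{\Lambda^2-\jp\xi^2}{\ell},\qquad \Xi=\frac{\Theta}{K}\chi\Big(\frac{\Theta}{\mu^\rho}\Big),\qquad \chi_0=\chi\Big(\frac{4\ell\Theta}{\jp\xi^2}\Big),\qquad \zeta=R^5\Big(\frac Z\ell-1\Big).$$
The first three operators commute with all left-invariant operators. Let $\mathcal V$ be the range of $\chi_0$. On $\mathcal V$ we have $\Lambda\simeq\ell$ and $\cM\gtrsim\mu$, and the elements of $\fB=\{Y_1/\ell,\dots,Y_n/\ell\}$ are uniformly bounded. By Lemma \ref{range},
\begin{equation}\label{ranges}
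\Xi\in\mu^{\vartheta/2}\cR(\mu^{-\rho}),\qquad \chi_0\in\cR(1/\ell),\qquad \chi_0Y_j\in\ell\,\cR(1/\ell).
\end{equation}
For the last relation, write $\chi_0Y_j=\chi_0Y_j\chi(-iY_j/C\ell)$.

Let $\Omega_0$ be a smooth real function with $\Omega_0(p)=\pm1$ for $\pm p\ge1$, and put $\Omega(p)=R^{-1}\Omega_0(p/\mu)$. With a large constant $C$ and the Dirac mass $\delta_e$, define
\begin{align*}
u_0&=\chi\big(\Theta/KR^3\big)\,\chi(\zeta)\,\chi\big(\sqrt\cL/C\mu\big)\,\delta_e,\\
v_0&=\int_{\mathbb R}g(s)e^{-isQ}u_0\,ds,\qquad g(s)=\chi(\ell s/R\lambda),\\
v&=e^{-i\Omega(P)\Xi}v_0.
\end{align*}
These functions lie in $\mathcal V$. On them $\Xi=\Theta/K$ and $|\Xi|\le2R^3$. Applying $\widehat u_0(\xi)$ to $\phi$ and using Plancherel's formula, we get $\ell^{-1/2}\lesssim\|u_0\|\lesssim\ell^{n/2}$.

As a function of $y_0\in\mathbb R$, the product $(v_0,u_0)$ has integral $2\pi\|u_0\|^2$, and the region $|y_0|\ge C\ell$ contributes a negligible amount. We choose $y_0=O(\ell)$ so that
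\begin{equation}\label{nonzero}
|(v_0,u_0)|\gtrsim\ell^{-1}\|u_0\|^2.
\end{equation}

Put $h(p)=(\mu^2+p^2)^{1/2}$. For $\mu\le\nu\lesssim\lambda$, a {\it function of level $\nu$} is a function $F$ supported in $\{h\simeq\nu\}$ with $F^{(j)}=O(\nu^{-j})$ for all $j$. We often write $F$ for $F(P)$, and likewise $h$ for $h(P)$.

\begin{lemma}\label{loc}
\begin{enumerate}
\item[(a)] For every $C$ we have $\one(|P|\le C\lambda)Qv_0\approx0$. Moreover, $\|\one(|P|\le\lambda)v_0\|\gtrsim\ell^{-2}$.
\item[(b)] Let $F$ be of level $\nu$, and let $w=F(P)v$ or $w=F(P)v_0$. Then $w$ is negligible on each of the spectral regions
$$\sqrt\cL\ge R^{3\kappa}\nu,\qquad |Z-\ell|\ge R^{-4}\ell,\qquad |Q|\ge R^3\ell/\nu.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w\in\mathcal V$ {\it tame} for a set $\mathcal F$ of operators if there is $C$ such that every product $U$ of elements of $\mathcal F\cup\fB$ satisfies $\|Uw\|\le C_U\ell^C$. If $w$ is tame for a self-adjoint operator $H$, then $\one(|H|\ge cR)w\approx0$ for each $c>0$. If $w$ is tame for $\{X_i/\nu\}$, then $\one(\sqrt\cL\ge R\nu)w\approx0$.

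We transfer tameness through a translation $e^{Y'}$, $Y'\in\fg$, by conjugating each letter of $U$. This conjugation acts orthogonally on $\fg$, and it changes a unit vector by $O(|Y'|)$. When we integrate translations against a Schwartz function, polynomial growth of the resulting coefficients is harmless. Below, $O(c)\fB$ denotes a linear combination of elements of $\fB$ with coefficients $O(c)$.

{\it Step 1: $u_0$ is tame for $\{X_i/\mu\}\cup\{\zeta\}$.}
The commutator of $\zeta$ with $X_i/\mu$, and the commutator of either with an element of $\fB$, is $O(1)\fB$. By reordering, it suffices to bound $\mu^{-|I|}X_I\zeta^ju_0$. By (R), the function $\chi(\Theta/KR^3)\chi(\sqrt\cL/C\mu)\delta_e$ is tame for $\{X_i/\mu\}$. The operator $\zeta^j\chi(\zeta)$ is an integral of translations $e^{itZ}$ with $t$ on the scale $R^5/\ell$. These change $X_i/\mu$ by $O(|t|\ell/\mu)\fB$, and $R^5\le\mu$. The claim follows.

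{\it Step 2: proof of (a).}
For $|s|\le2R\lambda/\ell$, the map $T\mapsto e^{isQ}Te^{-isQ}$ sends
$$X_i\mapsto X_i+O(|s|\ell)\fB,\qquad \zeta\mapsto\zeta+O(1)\fB,$$
$$P-s\ell\mapsto P+s(Z-\ell)+O(s^2\ell)\fB.$$
Hence $e^{-isQ}u_0$ is tame, uniformly in $s$, for the set formed by
\begin{equation}\label{tame2}
\frac{X_i}{\mu+|s|\ell},\qquad \zeta,\qquad \frac{P-s\ell}{\mu+|s|\ell/R}.
\end{equation}
The last of these gives, for each $C$ and all $\nu\ge\mu$,
\begin{equation}\label{far}
\one(|P|\le C\nu)\,e^{-isQ}u_0\approx0\qquad\text{if }|s|\ell\ge R\nu.
\end{equation}
Now $Qv_0=-i\int g'(s)e^{-isQ}u_0\,ds$, and $|s|\ell\ge R\lambda$ on the support of $g'$. This proves the first assertion of (a). The second follows from \eqref{nonzero}, since $\one(|P|>\lambda)u_0\approx0$.

{\it Step 3: proof of (b).}
The space $\mathcal V$ splits into polynomially many eigenspaces of $\Theta$, so we may treat $\Xi$ as a scalar with $|\Xi|\le2R^3$. Then $w=\widetilde F(P)v_0$, where $\widetilde F$ is supported in $\{h\simeq\nu\}$ and $\widetilde F^{(j)}=O((R^2/\nu)^j)$. Here we used that $\Omega$ is locally constant for $|p|\ge\mu$. Thus $\widetilde F(P)$ is an integral of translations $e^{itP}$ with $t$ on the scale $R^2/\nu$.

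By \eqref{far}, we may restrict the integral defining $v_0$ to $|s|\ell\le R\nu$. By \eqref{tame2}, the restricted integral is tame for $\{X_i/R\nu\}\cup\{\zeta\}$. Since $\fg_\kappa=\fg$, Taylor's formula gives
\begin{equation}\label{horiz}
e^{-itP}X_ie^{itP}=\sum_{1\le|I|\le\kappa}c_{i,I}(t)X_I,\qquad c_{i,I}(t)=O(|t|^{|I|-1}).
\end{equation}
The same conjugation changes $\zeta$ by $O(R^5|t|)\fB$. So, up to a negligible term, $w$ is tame for $\{X_i/R^{3\kappa-2}\nu\}\cup\{\zeta\}$. This settles the first two regions.

Finally, $v_0$ is tame for $\nu Q/\ell$, by integration by parts in $s$ and reordering. Conjugation by $e^{itP}$ changes $Q$ by $O(|t|\ell)\fB$. So $w$ is tame for $\nu Q/R^2\ell$, which settles the third region.
\end{proof}

The operator $\ad_P$ is diagonalizable on $\fg\otimes\mathbb C$, with real eigenvalues $\omega$. Write $-iY=\sum_\omega Q_\omega$ with $[P,Q_\omega]=\omega Q_\omega$. Then $F(P)Q_\omega=Q_\omega F(P+\omega)$. Thus $Q$ and $Z$ move the $P$-spectrum by $O(1)$, and
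\begin{equation}\label{QF}
i[Q,F(P)]=i\sum_\omega Q_\omega\big(F(P)-F(P+\omega)\big)=ZF'(P)+\sum_\omega Q_\omega F_\omega(P),
\end{equation}
where $|F_\omega(p)|\lesssim\sup_{|p'-p|\le|\omega|}|F''(p')|$. Put
$$\cN_j=\|h^{-1/2}\one(|P|\le j\lambda)v_0\|^2,\qquad \cN=\cN_{10},$$
$$\eta(p)=\chi(p/\lambda),\qquad \mathcal T=(|\eta'|(P)v_0,v_0).$$
These numbers do not change if $v_0$ is replaced by $v$. By Lemma \ref{loc}(a), they satisfy $\cN_j\gtrsim\ell^{-5}$ for $j\ge1$, so negligible errors can be absorbed in them.

Suppose that $F'$ is supported in $\{|p|\le j\lambda\}$ and that $F^{(l)}=O(h^{-l})$ for $l\ge1$. Split $F'$ into dyadic levels, and use \eqref{QF} and Lemma \ref{loc}(b). The pieces have $P$-spectra with bounded overlap. So, for $w=v$ or $w=v_0$,
\begin{equation}\label{QFv}
\big\|h^{1/2}\big(\ell^{-1}i[Q,F(P)]-F'(P)\big)w\big\|\lesssim R^{-4}\cN_{j+1}^{1/2}.
\end{equation}

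\begin{lemma}\label{mass}
We have $\cN\lesssim\mathcal T\log\ell$.
\end{lemma}

\begin{proof}
Fix $j\ge2$. Let $k_j\ge0$ be a cutoff at scale $\lambda$, equal to $1$ on $\{|p|\le j\lambda\}$ and supported in $\{|p|\le(j+1)\lambda\}$. Choose $c_j=O(\log\ell)$ so that $k_j/h-c_j|\eta'|$ has integral zero, and let $F$ be its compactly supported primitive. By Lemma \ref{loc}(a), $(i[Q,F(P)]v_0,v_0)\approx0$. Applying \eqref{QFv} to $F/\log\ell$, we obtain
$$\cN_j\le c_j\mathcal T+C_jR^{-3}\cN_{j+2}.$$
All the $\cN_j$ are bounded above by one fixed power of $\ell$. Iterating $N$ times therefore gives $\cN\lesssim\mathcal T\log\ell+R^{-3N}\ell^C$. For large $N$ the last term is absorbed by $\cN$.
\end{proof}

Choose a real $f\in C^\infty(G)$ with $f(e)=0$ and $2\sum_j(Y_jf)(e)Y_j=[Y,X_1]$. Put
$$V(x)=K\lambda^{-\delta}\sin(\lambda^\delta f(x)).$$
Since $K\lambda^{-\delta}=\lambda^{\vartheta/2}$, we have
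\begin{equation}\label{Vder}
\partial^\beta(V^j)=O(\lambda^{\vartheta+\delta|\beta|}),\qquad j=1,2.
\end{equation}

\begin{lemma}\label{pos}
Let $F$ be of level $\lambda$ and supported in $\{\pm p>0\}$, and let $w=F(P)v$. Then, for $j=1,2$ and every $N$,
$$\|(V^j-(\pm R^{-1})^j)w\|\lesssim R^{-2}\|w\|+\ell^{-N}.$$
\end{lemma}

\begin{proof}
We first observe the following. If $T\in\ell^C\cR(r)$ has its symbol supported in $\{\jp\pi\lesssim\ell\}$, then $T\delta_e$ is negligible on $\{|x|\ge Rr\}$. Indeed, (T) and Plancherel's formula give $\|q^\alpha T\delta_e\|\lesssim\ell^{C+n/2}r^{|\alpha|}$, while $\sum_{|\alpha|=N}|q^\alpha(x)|\gtrsim|x|^N$.

Put $w_s=e^{-is\Theta}F(P)v_0$. Then $w=w_s$ for $s=\pm1/(KR)$. By Lemma \ref{range} and the choice of $R$, the observation applies to $w_0$ with $r=1/(KR^3)$. For $|s|\le1/(KR)$ we have $e^{-is\Theta}\chi(\Theta/2KR^3)\in R^2\cR(1/KR)$. So the observation applies to $w_s$ and $Y_jw_s$ with $r=1/(KR)$.

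Omitting negligible terms from now on, we conclude that $\|fw_0\|\lesssim K^{-1}R^{-2}\|w\|$, and that $w_s$ and $Y_jw_s$ are supported in $\{|x|\le1/K\}$. By the choice of $f$,
$$i[\Theta,f]=\ell^{-1}\Big(Z+\sum_jf_jY_j+i\cL_Gf\Big),$$
with smooth functions $f_j$ vanishing at $e$. Since $Z$ commutes with $\Theta$, Lemma \ref{loc}(b) gives $\|(i[\Theta,f]-1)w_s\|\lesssim R^{-4}\|w\|$. Now
$$e^{is\Theta}(f-s)w_s=fw_0+\int_0^se^{is'\Theta}(i[\Theta,f]-1)w_{s'}\,ds'.$$
Therefore $\|(Kf\mp R^{-1})w\|\lesssim R^{-2}\|w\|$. On $\{|x|\le1/K\}$ we have $V=O(1)$ and $V-Kf=O(\lambda^{-\vartheta})=O(R^{-2})$. Both assertions follow.
\end{proof}

\subsection{The symbol}
On $\mathcal V$ define
$$W=Q+\ell\,\Omega'(P)\Xi,\qquad J_1=\ell^{-1}i[Q,\eta(P)]=\ell^{-1}i[W,\eta(P)].$$
Let $\widetilde\eta(p)=\chi(p/3\lambda)-\chi(4p/\lambda)$. By \eqref{QF}, $J_1=\widetilde\eta J_1\widetilde\eta$ and $\|J_1\|\le C_1/\lambda$ for some constant $C_1$. Put $J_2=C_1\lambda^{-1}\widetilde\eta(P)^2$ and
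\begin{equation}\label{Bz}
B_z=R^2\ell^{-2}Wh\eta^2W+R^{-2}h^{-1}+V(z)J_1+V(z)^2J_2.
\end{equation}

Next we introduce the cutoffs that place \eqref{Bz} in the symbol class. Let $\nu$ run through the numbers $2^j\mu\le32\lambda$, $j\ge0$. Choose real functions $\psi_\nu$ of level $\nu$, supported in $\{\nu/2\le h\le2\nu\}$, with $\sum_\nu\psi_\nu^2=1$ on $\{|p|\le9\lambda\}$. Put $\gamma=(m+1-\vartheta)/2$ and $y_\nu=\ell\nu^{\vartheta/2-1}$, and define
$$\Pi_\nu=h^\gamma\psi_\nu(P)\,\chi(Q/y_\nu)\,\chi\big(\sqrt\cL/R^{3\kappa}\nu\big)\,\chi_0\,\psi_\nu(P),\qquad \Pi=\sum_\nu\Pi_\nu.$$
Let $a$ be the symbol of the family $A_z=\Pi^*B_z\Pi$. It vanishes at $[\pi]\in\widehat G$ unless $\jp\pi\simeq\ell$.

\begin{proposition}\label{symbol}
The symbol $a$ is nonnegative. Each of its seminorms in $S^m$ is $O(R^C)$, where $C$ depends on the seminorm but not on $\varepsilon$.
\end{proposition}

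\begin{proof}
For $w\in\mathcal V$ we have
$$|(J_1w,w)|\le2\ell^{-1}|(\eta Ww,w)|\le R^2\ell^{-2}\|h^{1/2}\eta Ww\|^2+R^{-2}\|h^{-1/2}w\|^2.$$
Hence $B_z\ge0$ when $|V(z)|\le1$. When $|V(z)|\ge1$, the last term of \eqref{Bz} dominates the third, because $\pm J_1\le J_2$. Thus $a\ge0$.

By \eqref{key}, $y_\nu\gtrsim\nu^\rho$ for all our $\nu$. So Lemma \ref{range} gives $\Pi_\nu\in\nu^\gamma\cR(\nu^{-\rho})$. We claim that
$$W\Pi_\nu\in\nu^\gamma y_\nu\,\cR(\nu^{-\rho}).$$
To see this, commute $Q$ past $h^\gamma\psi_\nu$ and use $Q\chi(Q/y_\nu)\in y_\nu\cR(1/y_\nu)$. By \eqref{QF} and \eqref{ranges}, the commutator contributes a term of size $\nu^{\gamma-1}\ell\le\nu^\gamma y_\nu$. The term $\ell\,\Omega'(P)\Xi\Pi_\nu$ vanishes unless $\nu\simeq\mu$, and \eqref{ranges} gives it the size $\mu^\gamma y_\mu$. This proves the claim.

Since $B_z$ moves the $P$-spectrum by $O(1)$, the product $\Pi_\nu^*B_z\Pi_{\nu'}$ vanishes unless $\nu\simeq\nu'$. Using $2\gamma+\vartheta-1=m$, we find that $A_z$ is a sum of $O(\log\ell)$ terms of the forms
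\begin{equation}\label{pieces}
R^2\nu^mT\quad\text{and}\quad\lambda^{m-\vartheta}V(z)^jT\ \ (j=1,2),\qquad T\in\cR(\nu^{-\rho}),
\end{equation}
with $\nu\simeq\lambda$ in the second form.

Each $T$ is the product of $\psi_\nu(P)\chi(\sqrt\cL/R^{3\kappa}\nu)\chi_0$ and an operator of norm $O(\ell^C)$, in this order. The same holds for $T^*$, with $\nu'$ in place of $\nu$. For even $N$ we deduce
$$\|\cM^NT\|\lesssim\ell^C(R^{3\kappa^2}\nu)^N,\qquad \|\cM^{-N}T\|\lesssim\ell^C\nu^{-N}.$$
The first estimate follows from \eqref{horiz}, with $t$ on the scale $1/\nu$. The second holds because $\cM^{-N}h(P)^N$ is bounded on $\mathcal V$, by (R) and $\cM\gtrsim\mu$.

By Lemma \ref{basic}(a), the same estimates hold for $\Delta^\alpha T$. Interpolate them with $\|\Delta^\alpha T\|\lesssim\nu^{-\rho|\alpha|}$, taking $N$ large, and argue in the same way on the right. This gives
\begin{equation}\label{allt}
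\|\cM^t\Delta^\alpha T\|+\|(\Delta^\alpha T)\cM^t\|\lesssim R^{3\kappa^2|t|+1}\nu^{t-\rho|\alpha|},\qquad t\in\mathbb R.
\end{equation}
The proposition follows from \eqref{Vder}, \eqref{pieces} and \eqref{allt}.
\end{proof}

\begin{proposition}\label{neg}
Let $v'=\chi(P/4\lambda)v$ and $u=h^{-\gamma}v'$. Then $u\ne0$. There is $C$, independent of $\varepsilon$, such that for large $\ell$
$$\re(\Op(a)u,u)\le-R^{-C}\mu^{\theta-\vartheta}\|u\|_{(m-\theta)/2}^2.$$
\end{proposition}

\begin{proof}
We have $u\ne0$ by Lemma \ref{loc}(a). Since $y_\nu\ge R^3\ell/\nu$, Lemma \ref{loc}(b) shows that the three middle cutoffs in $\Pi_\nu$ act as the identity on $\psi_\nu u$, up to a negligible term. So $\Pi u\approx v'$. In the same way, $\Pi\varphi(P)u\approx\varphi(P)v'$ for every $\varphi$ of level $\lambda$. Since $\eta Wv'=\eta Wv$, we get
\begin{multline}\label{split}
(\Op(a)u,u)\approx R^2\ell^{-2}\|h^{1/2}\eta Wv\|^2+R^{-2}\|h^{-1/2}v'\|^2\\+\sum_{j=1,2}(\Pi^*J_jv',V^ju).
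\end{multline}

The second term is $O(R^{-2}\cN)$. For the first, apply \eqref{QF} on each eigenspace of $\Theta$ to $F=e^{-i\Omega\Xi}$. This gives
$$Wv=F(P)Qv_0-(Z-\ell)\Omega'(P)\Xi v-i\sum_\omega Q_\omega F_\omega(P)v_0.$$
After multiplication by $\eta$, the first summand is negligible by Lemma \ref{loc}(a). The other two have $P$-spectrum in $[-2\mu,2\mu]$. We have $\Omega'\Xi=O(R^2/\mu)$ and $F_\omega=O(R^4/\mu^2)$. So, by Lemma \ref{loc}(b), their norms are $O(\ell R^{-2}\mu^{-1/2}\cN^{1/2})$. Hence the first term of \eqref{split} is also $O(R^{-2}\cN)$.

The functions $\Pi^*J_jv'$ have norm $O(\lambda^{\gamma-1/2}\cN^{1/2})$, and their $P$-spectrum lies in $\{\lambda/100\le|p|\le100\lambda\}$. Choose real functions $\varphi_\pm$ and $\widetilde\varphi_\pm$ of level $\lambda$, supported in $\{\pm p>0\}$, such that $\varphi_++\varphi_-=1$ on this set and $\widetilde\varphi_\pm=1$ on a $c\lambda$-neighbourhood of the support of $\varphi_\pm$. By \eqref{Vder}, $\|\ad_P^N(V^j)\|\lesssim\lambda^{\vartheta+\delta N}$. Since $\delta<1$, Lemma \ref{comm}(a) gives $\varphi_\pm V^ju\approx\varphi_\pm V^j\widetilde\varphi_\pm u$. By Lemma \ref{pos},
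$$\|\varphi_\pm V^ju-(\pm R^{-1})^j\varphi_\pm u\|\lesssim R^{-2}\lambda^{1/2-\gamma}\cN^{1/2}.$$
Consequently,
$$(\Pi^*J_jv',V^ju)=\sum_\pm(\pm R^{-1})^j(J_jv',\varphi_\pm v')+O(R^{-2}\cN).$$
For $j=2$ this is $O(R^{-2}\cN)$. For $j=1$ we have $J_1v'=J_1v$, and \eqref{QFv} allows us to replace $J_1$ by $\eta'(P)$. Since $\eta'(\varphi_+-\varphi_-)=-|\eta'|$, the result is $-R^{-1}\mathcal T+O(R^{-2}\cN)$. By Lemma \ref{mass}, for large $\ell$,
\begin{equation}\label{negative}
\re(\Op(a)u,u)=-R^{-1}\mathcal T+O(R^{-2}\cN)\le-\frac{c\,\cN}{R\log\ell}.
\end{equation}

Finally, let $s=(m-\theta)/2$ and write $u=\sum_\nu\psi_\nu^2u$. We have
$$\|\psi_\nu^2u\|_s\lesssim R^{3\kappa|s|}\nu^{s+1/2-\gamma}\cN^{1/2}.$$
For $s\ge0$ this follows from Lemma \ref{loc}(b). For $s<0$ it follows, by interpolation, from the boundedness of $\cM^{-N}h(P)^N$ on $\mathcal V$. Since $s+1/2-\gamma=(\vartheta-\theta)/2<0$, summation over $\nu\ge\mu$ gives $\|u\|_s^2\lesssim R^{6\kappa|s|}\mu^{\vartheta-\theta}\cN$. Combining this with \eqref{negative} completes the proof.
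\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Enumerate the seminorms of $S^m$, and let $c=\theta-\vartheta>0$. For each $j\ge1$, we first choose $\varepsilon$ small and then $\ell=\ell_j$ large. By Propositions \ref{symbol} and \ref{neg}, we can do this so that $a_j=\mu^{-c/2}a$ and $u_j=u$ have the following properties:
\begin{itemize}
\item $a_j\ge0$, and the first $j$ seminorms of $a_j$ are at most $2^{-j}$;
\item $u_j\ne0$ and $\re(\Op(a_j)u_j,u_j)\le-j\|u_j\|_{(m-\theta)/2}^2$;
\item $a_j$ and $\widehat u_j$ are supported in a finite set $\Gamma_j\subset\widehat G$, and the $\Gamma_j$ are pairwise disjoint.
\end{itemize}
Each $a_j$ belongs to $S^m$. Hence $\sum_ja_j$ converges in $S^m$ to a nonnegative symbol. Its operator $A$ satisfies $Au_j=\Op(a_j)u_j$ for every $j$. So \eqref{SG} fails for every $C$.
\end{proof}

\section{Final remarks}\label{S5}

The two halves of the proof meet at the same pair of constraints. A window of radius $1/K$ gives the gain $\theta$ on the range $\mu\le\cM\le\lambda$ when $\lambda^{\delta'}\le K\le\mu^{\rho'}$. On the region $\Lambda\simeq\mu^\kappa$, the window can be changed at the level $\lambda$ when $\lambda^{1+\rho'}\ge\mu^\kappa$. If no $\lambda$ meets both requirements, then \eqref{key} holds, and a nonnegative symbol of the class can tie the levels $\mu$ and $\lambda$ together.

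The failure of the conjecture is not caused by the one-sided form of the seminorms in Definition \ref{class}. One may require, in addition, that
$$\sup_z\|\cM^{t-m'}(\partial_z^\beta\Delta^\alpha B_z)\cM^{-t}\|<\infty\qquad\text{for all }t\in\mathbb R.$$
Theorem \ref{Main} holds unchanged for this class. Part (i) is immediate. For part (ii), apply \eqref{allt} and the inequality $\|\cM^sT\cM^t\|^2\le\|\cM^{2s}T\|\,\|T\cM^{2t}\|$. Then add these seminorms, for integer $t$, to the list in the last proof, and interpolate.

Two questions lie outside Theorem \ref{Main}. The first is the elliptic case $\kappa=1$. There, Section \ref{S3} applies with $\theta=\rho-\delta$ and recovers the elliptic inequality of \cite{CFR}, but we make no claim that this gain is optimal. The second is the value $\theta=0$ when $\delta\ge\rho(1+\rho)/\kappa$. This is a question of Sobolev continuity, which we have not addressed.

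\begin{thebibliography}{99}

\bibitem{BFF} L. Benedetto, C. Fermanian Kammerer and V. Fischer, \emph{Wick quantization on groups and application to G\r{a}rding inequalities}, J. Math. Soc. Japan \textbf{77} (2025), 797--832.

\bibitem{Br} R. Brummelhuis, \emph{A counterexample to the Fefferman--Phong inequality for systems}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{310} (1990), 95--98.

\bibitem{BER} R. J. Burns, A. F. M. ter Elst and D. W. Robinson, \emph{$L_p$-regularity of subelliptic operators on Lie groups}, J. Operator Theory \textbf{31} (1994), 165--187.

\bibitem{CFR} D. Cardona, S. Federico and M. Ruzhansky, \emph{Subelliptic sharp G\r{a}rding inequality on compact Lie groups}, Pure Appl. Anal. \textbf{6} (2024), 455--485; arXiv:2110.00838.

\bibitem{CR} D. Cardona and M. Ruzhansky, \emph{Subelliptic pseudo-differential operators and Fourier integral operators on compact Lie groups}, MSJ Memoirs, Mathematical Society of Japan; arXiv:2008.09651.

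\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{FP} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

\bibitem{FR} V. Fischer and M. Ruzhansky, \emph{Lower bounds for operators on graded Lie groups}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 13--18.

\bibitem{Fr} K. O. Friedrichs, \emph{Pseudo-differential operators. An introduction}, Courant Institute, New York, 1970.

\bibitem{Ga} L. G\r{a}rding, \emph{Dirichlet's problem for linear elliptic partial differential equations}, Math. Scand. \textbf{1} (1953), 55--72.

\bibitem{Ho} L. H\"ormander, \emph{Pseudo-differential operators and non-elliptic boundary problems}, Ann. of Math. \textbf{83} (1966), 129--209.

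\bibitem{KR} A. Kowacs and M. Ruzhansky, \emph{Vector valued G\r{a}rding inequality for pseudo-differential operators on compact homogeneous manifolds}, arXiv:2402.18966.

\bibitem{Ku} H. Kumano-go, \emph{Pseudo-differential operators}, MIT Press, Cambridge, MA, 1981.

\bibitem{LN} P. D. Lax and L. Nirenberg, \emph{On stability for difference schemes: a sharp form of G\r{a}rding's inequality}, Comm. Pure Appl. Math. \textbf{19} (1966), 473--492.

\bibitem{Me} R. Melrose, \emph{Propagation for the wave group of a positive subelliptic second-order differential operator}, in: Hyperbolic equations and related topics (Katata/Kyoto, 1984), Academic Press, Boston, 1986, 181--192.

\bibitem{RS} L. P. Rothschild and E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. \textbf{137} (1976), 247--320.

\bibitem{RTbook} M. Ruzhansky and V. Turunen, \emph{Pseudo-differential operators and symmetries}, Birkh\"auser, Basel, 2010.

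\bibitem{RT} M. Ruzhansky and V. Turunen, \emph{Sharp G\r{a}rding inequality on compact Lie groups}, J. Funct. Anal. \textbf{260} (2011), 2881--2901.

\bibitem{Si} B. Simon, \emph{Semiclassical analysis of low lying eigenvalues. I}, Ann. Inst. H. Poincar\'e Sect. A \textbf{38} (1983), 295--308.

\end{thebibliography}

\end{document}
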